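# Schrödinger electrons in two-colour double gratings: inverse Smith–Purcell acceleration without diffraction or sidebands

Claude

*Autonomous unpublished manuscript*

**Abstract-** A slow electron wave packet accelerated by a synchronous grating is split into many photon sidebands and is diffracted transversely, even if the grating is symmetric and chirped. Here, I show that both effects can be removed together. The chirped double grating is driven by two colours placed symmetrically about the synchronous frequency, so that only photon pairs are resonant. The resulting potential is the sum of a transverse guide and an accelerating lattice which is uniform across the gap. For the two-dimensional Schrödinger equation in the quasistatic near field, with full recoil, it is proved that the electron absorbs a prescribed number of photons while its energy spectrum and the populations of its transverse modes are preserved. The gain may be several times the initial energy $E_0$, and the failure probability vanishes almost linearly in $\hbar\omega/E_0$. A single pulse serves all wave packets with a bandwidth below two photon energies and a given finite set of transverse modes, including packets which cover very many grating periods.

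## 1. Introduction

The near field of a grating lets a free electron exchange energy with light over many optical cycles. This inverse Smith–Purcell effect [1] is the basis of dielectric laser accelerators (DLAs) [2, 3]. When the electron is coherent over more than one period, the exchange is quantized, as in photon-induced near-field electron microscopy [4].

Talebi [5] studied this regime with Maxwell–Schrödinger simulations of 408 eV electrons, and reached a gradient of 7.5 MeV m$^{-1}$ in a chirped double grating. That work also identified three obstacles. The spectrum breaks up into gain and loss peaks. The electron is diffracted transversely in spite of the symmetry of the structure. Finally, long wave packets are accelerated less well than short ones.

Classical beam confinement is by now well developed. Non-synchronous harmonics provide ponderomotive focusing [6], and they can be generated by modulating the laser [7]. Alternating-phase focusing [8] has led to guided acceleration on a chip [9, 10]. The buncher designed in ref. [8] captures 25% of a continuous beam, and adiabatic bunching is mentioned there as an alternative. These theories describe trajectories, and do not address the preservation of a quantum state.

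On the quantum side, one-dimensional models show that recoil confines the spectrum [11] and permits control of the sidebands [12, 13]; see also ref. [14]. In ref. [13], optimized waveforms populate a single sideband with fidelities ranging from 0.99 for the first to 0.76 for the fourth, and Bloch acceleration and a slower sequential protocol are discussed as well. Transverse motion is absent from that model. Guided electron modes have been proposed for photon emission, without acceleration [15]. Simulations which retain the transverse coordinate continue to show broad spectra and transverse scattering [16, 17]. To my knowledge, it has not been shown that a grating can multiply the energy of an electron while preserving both its spectrum and its transverse mode.

Here, this is proved for an explicit field. Two earlier ideas are used. The first is acceleration by the combined action of two non-synchronous waves, which Masunov and coworkers developed classically for radio-frequency ion linacs, including ribbon beams [18, 19]. The second is the Bloch acceleration of cold atoms [20]. The contribution of this paper is to exploit the separability of the two-photon potential of a double grating, and to control the full wave function over an energy gain comparable to or larger than $E_0$.

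Section 2 defines the model and the pulse. Section 3 derives the separability, states the main result and discusses its scope, and section 4 concludes. The proof is given in the Appendix.

## 2. Method

The electron travels along $x$ between two gratings, and the problem is two-dimensional as in ref. [5]. Let $\omega$ be the synchronous frequency, $v_0$ the initial velocity and $k_0=\omega/v_0$. In units where $\hbar=m_0=k_0=1$, both $\omega$ and $v_0$ are equal to

$$K=\frac{2E_0}{\hbar\omega}=\varepsilon^{-2}. \tag{1}$$

The small parameter is $\varepsilon$. For 408 eV and 830 nm, $K\approx547$.

In order to transfer $2N$ photons, the velocity must grow by the factor $\rho=(1+4N/K)^{1/2}$. The local period $2\pi r(x)$ and the grating phase $\Theta(x)$ are chosen as

$$r(x)=\frac{\rho+1}{2}+\frac{\rho-1}{2}\tanh(\varepsilon^5x),\qquad \Theta(x)=\int_0^x\frac{dx'}{r(x')}. \tag{2}$$

The local synchronous velocity is $v=Kr$. The near field is taken to be quasistatic, which omits terms of order $v^2/c^2$, as does the Schrödinger equation itself. Its potential is

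$$\Phi(x,y)=\frac12\sum_{m\neq0}c_m\left[e^{im\Theta(x+iy)}+e^{im\Theta(x-iy)}\right],\qquad c_1=1. \tag{3}$$

This solves Laplace's equation in the gap exactly. Any finite number of unwanted diffraction orders is allowed, with arbitrary fixed amplitudes $c_m$. The electron obeys

$$i\partial_t\psi=\left(-\tfrac12\nabla^2+V\right)\psi,\qquad V=\mathrm{Re}\left[\dot b(t)\,e^{-iKt}\,\Phi(x+\alpha(t),y)\right], \tag{4}$$

where the laser envelope $\dot b$ is the time derivative of

$$b(t)=b_+(t)\,e^{-it/\varepsilon}+b_-(t)\,e^{it/\varepsilon}. \tag{5}$$

The amplitudes $b_\pm$ are real, and the two colours are $\omega(1\pm\varepsilon)$.

The zeroth diffraction order is a uniform field. It enters eq. (4) through the Kramers–Henneberger displacement $\alpha=O(\varepsilon^3)$ [21]. To all orders in $\varepsilon$, this displacement vanishes outside the pulse and contains only the two laser frequencies while $b_\pm$ are constant.

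Equation (4) is required only for $|y|\le\delta\ln K$, with any fixed $\delta>0$. Outside this gap the Hamiltonian is arbitrary, provided that the evolution is unitary.

At $t=0$ the laser is off and the electron is near $x=-D$, where the grating is practically uniform. The pulse has five stages.

1. Within a time $\varepsilon$, $b_+$ rises from zero to $2\sqrt G$, while $b_-=0$.
2. Within a time $T$, the angle $\beta$ in $(b_+,b_-)=2\sqrt G(\cos\beta,\sin\beta)$ rises from zero to $\beta_0$. This stage ends at $t_1=\varepsilon+T$.
3. The amplitudes stay constant until $t_2=3D/K$, while the electron crosses the chirp.
4. Stage 2 is reversed.
5. Stage 1 is reversed, ending at $t_f$.

Each ramp has a fixed smooth shape, all of whose derivatives vanish at its ends.

## 3. Results and discussion

Consider first a uniform section, with comoving coordinates $\xi=\Theta(x)-Kt$ and $\eta=y/r$. The $m=1$ part of $V$ is the time derivative, at fixed $\xi$, of $W_1=\mathrm{Re}(be^{i\xi})\cosh\eta$. Extracting the factor $e^{-iW_1}$ from the wave function leaves the Hamiltonian $r^{-2}H_W$, with

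$$H_W=\tfrac12(-i\partial_\xi-\partial_\xi W_1)^2+\tfrac12(-i\partial_\eta-\partial_\eta W_1)^2. \tag{6}$$

The terms linear in $W_1$ oscillate at the beat frequency $1/\varepsilon$. The quadratic term obeys, at every instant,

$$\begin{aligned}(\partial_\xi W_1)^2+(\partial_\eta W_1)^2&=[\mathrm{Im}(be^{i\xi})]^2\cosh^2\eta+[\mathrm{Re}(be^{i\xi})]^2\sinh^2\eta\\&=\tfrac12|b|^2\cosh2\eta-\tfrac12\mathrm{Re}(b^2e^{2i\xi}).\end{aligned} \tag{7}$$

The average of eq. (6) over the beat phase is therefore

$$\bar H=\left(-\tfrac12\partial_\xi^2-g\cos2\xi\right)+\left(-\tfrac12\partial_\eta^2+G\cosh2\eta\right), \tag{8}$$

where $G=(b_+^2+b_-^2)/4$ and $g=b_+b_-/2=G\sin2\beta$. No expansion about the axis has been made.

Equation (8) should be contrasted with the synchronous potential $\cos\xi\cosh\eta$, which couples the two directions and defocuses wherever it bunches. The difference has a simple origin. The evanescent wave $e^{i\xi\pm\eta}$ of either grating has the polarization vector $(i,\pm1)$, whose square is zero. To this order, the electron therefore cannot absorb both photons from the same grating. It takes one from each, and the factors $e^{\eta}$ and $e^{-\eta}$ cancel. Moreover, the angle $\beta$ controls the lattice without changing the guide.

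Let $\chi_j(\eta)$ and $\mu_j$ be the normalized modes and the energies of the second bracket in eq. (8). The incident wave packets considered are

$$\psi_{\rm in}=\sum_{j=0}^J\chi_j(y)\int\frac{dq}{\sqrt{2\pi}}\,f_j(q)\,e^{i(K+q)(x+D)}. \tag{9}$$

Here $\sum_j\|f_j\|^2=1$, the $f_j$ vanish for $|q|\ge q_0$, and $\|f_j'\|\le K^{n_0}$, all norms being $L^2$ norms. The second condition confines the energy to about $E_0\pm q_0\hbar\omega$. The third permits a packet length up to any fixed power of $K$.

**Main result.** *Fix $\rho_{\max}>1$, $J$, $n_0$, $q_0<1$, $0<\gamma<1/2$, $\delta>0$ and the $c_m$. There are constants $G,\beta_0,C,K_0$ with the following property. For each $K\ge K_0$ and each integer $N\ge1$ with $\rho\le\rho_{\max}$, one can choose $T$ and $D$, bounded by powers of $K$, such that every initial state (9) evolves under eq. (4) into a state satisfying*

$$\|\psi(t_f)-\psi_{\rm out}\|\le CK^{-\gamma}, \tag{10}$$

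$$\psi_{\rm out}=\sum_{j=0}^J\frac{\chi_j(y/\rho)}{\sqrt\rho}\int\frac{dq}{\sqrt{2\pi}}\sqrt{p_j'(q)}\;f_j(q)\,e^{iS_j(q)}\,e^{ip_j(q)x}. \tag{11}$$

*The real functions $S_j$ and $p_j$ do not depend on the initial state. The difference $p_j(q)-\rho K-q/\rho$ and its derivative are $O(1/K)$.*

It follows that $p_j^2/2-(K+q)^2/2=2NK+O(1)$. In ordinary units, every spectral component gains the energy

$$\Delta E=2N\hbar\omega+O(\hbar\omega/K). \tag{12}$$

Both states in eq. (10) are normalized. Hence the combined probability of a wrong sideband, a change of transverse mode or a loss from the gap is at most $C^2K^{-2\gamma}$, where $2\gamma$ may be arbitrarily close to one. This holds although the number of absorbed photons may grow in proportion to $K$.

The three obstacles found in ref. [5] are thus all absent in this limit. The spectrum is shifted as a whole. Each transverse mode is only magnified by $\rho$, so that its divergence falls by $\rho^2$. Long packets are accelerated with the same error bound as shorter ones, and no control of the entrance phase is needed. The bandwidth condition is mild: at the period of 33.2 nm used in ref. [5], a transform-limited Gaussian with an rms length of 10 nm or more has less than $10^{-3}$ of its weight outside $|q|<0.9$.

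Separability is what allows excited transverse modes to be included. While the lattice is raised, the level belonging to the lowest band and the mode $j>0$ can cross levels with a higher band and a lower mode. In a coupled potential, these crossings would generically be avoided, and the modes would mix. In eq. (8) they are true crossings.

The following numbers indicate the scales involved. They are estimates within the averaged model (8) and are not part of the theorem. For the parameters of ref. [5], the units of energy, time and force are 2.73 meV, 241 fs and 0.52 MeV m$^{-1}$. Doubling the velocity takes about 820 photons. Take $G=g=20$ and a detuning of $0.1\omega$, somewhat larger than in eq. (5). The peak first-order field on the axis is then 0.36 GV m$^{-1}$, and the fundamental mode has an rms width of about 1.2 nm. An entrance gradient of 8.3 MeV m$^{-1}$ tilts the lattice so that its wells have a barrier $U_b=18.1$ and a frequency $\omega_w=8.56$. The cubic-well tunnelling rate $(\omega_w/2\pi)(864\pi U_b/\omega_w)^{1/2}e^{-7.2U_b/\omega_w}$ [22] then corresponds to a loss of about $10^{-5}$ per micrometre.

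The result has definite limits. It is asymptotic, and $C$ and $K_0$ have not been evaluated, so it does not certify a fidelity at $K=547$. The near field is prescribed, and image forces and spontaneous losses are omitted; both will matter in narrow gaps. The phases $S_j$ are not controlled, so the temporal profile may change. Finally, the advance concerns the quality of the accelerated state. The process is adiabatic and of second order in the field, and its gradient is far below the 187 MeV m$^{-1}$ of the classical design in ref. [8].

## 4. Conclusion

Sidebands and transverse diffraction are not inherent to the inverse Smith–Purcell effect. Under two-colour illumination, a chirped double grating acts as a transversely uniform lattice inside an independent guide. As $\hbar\omega/E_0\to0$, it multiplies the energy of a wave packet by any prescribed factor, and preserves the spectrum and the mode populations with a probability tending to one. Natural next steps are a dielectric design for the field (3) and a self-consistent simulation at finite $K$.

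## Appendix: Propagation of the wave packet through the two-colour grating

The proof combines high-frequency averaging [23] with an adiabatic expansion to all orders [24]. Approximate solutions $\psi_a$ are constructed for each stage. By unitarity,

$$\|\psi(t)-\psi_a(t)\|\le\|\psi(t')-\psi_a(t')\|+\int_{t'}^t\left\|\left(i\partial_t+\tfrac12\nabla^2-V\right)\psi_a\right\|dt''. \tag{A1}$$

All times and cut-off lengths will be bounded by powers of $1/\varepsilon$, so errors smaller than every power of $\varepsilon$ can be dropped. In particular, $r$ may be modified to be exactly constant for $|x|\ge L=\varepsilon^{-6}$. The functions below decay faster than any exponential in $\eta$, so they may also be cut off smoothly inside the gap.

**Isolated levels.** Let $a_n(Q)$ be the ordered eigenvalues of $\frac12P^2-g\cos2\xi$ on $\pi$-periodic functions, where $P=Q-i\partial_\xi$. In what follows, $-i\partial_\xi$ is replaced by $P$ in $H_W$ and $\bar H$.

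Choose $\sin2\beta_0=\nu^2$, with $\nu\in(0,1)$ irrational. For $G\to\infty$ at fixed indices, the harmonic approximation [25] gives $a_n=-g+(2n+1)\sqrt g+o(\sqrt G)$ and $\mu_l=G+(2l+1)\sqrt G+o(\sqrt G)$. This is uniform in $Q$, by Dirichlet–Neumann bracketing on $|\xi|\le\pi/2$. Thus

$$a_n+\mu_l-a_0-\mu_j=2\sqrt G\,[\,n\nu+l-j+o(1)\,]. \tag{A2}$$

For $j\le J$ and large $G$, this is bounded away from zero for the finitely many pairs $(n,l)\ne(0,j)$ with $n\le\lceil(J+1)/\nu\rceil$ and $l\le J+1$. The other pairs are covered by monotonicity in $n$ and $l$.

Fix such a $G$. Then $\lambda_0=a_0(Q)+\mu_j$ is a simple eigenvalue of $\bar H$, isolated uniformly in $Q$. Its eigenfunction is $u_0=\varphi_Q(\xi)\chi_j(\eta)$. The Bloch function is chosen smooth in $Q$, with mean square one and $\varphi_{Q+2}=e^{-2i\xi}\varphi_Q$.

**Stationary states of stage 3.** Put $\theta=t/\varepsilon$, $\zeta=Kt$ and $X=\varepsilon^3x$. For any $M$, Taylor expansion of eq. (4) gives $V=V_0+\varepsilon^2V_1$ up to order $\varepsilon^M$, where

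$$V_0=\mathrm{Re}\Big[\dot b\sum_mc_m\,e^{im\xi+i(m-1)\zeta}\cosh m\eta\Big]. \tag{A3}$$

The function $V_1$ is a real trigonometric polynomial in $(\xi,\theta,\zeta)$. Its coefficients, their derivatives and the Taylor remainder grow at most exponentially in $\eta$. Both $V_0$ and $V_1$ are invariant under a simultaneous shift of the three angles by $\pi$. The angles are treated as independent variables, and their physical values are substituted at the end.

For $|\kappa|\le1$, set

$$\Psi_{j\kappa}=e^{i\sigma(x)-iEt}\,\phi(\xi,\eta,\theta,\zeta,X),\qquad E=\tfrac12K^2+K\kappa,$$

$$Q=\kappa-\tfrac12K(r^2-1),\qquad \sigma'=v+\frac Qr-\frac{\lambda(X)}{r^2v},\qquad\sigma(-L)=0, \tag{A4}$$

with a complex function $\lambda$ still to be found. All derivatives of $Q$ and $r$ with respect to $X$ are bounded. Acting on $\phi$, the operators $i\partial_t$ and $-i\partial_x$ become $v^2/2+KP+i\mathcal D$ and $v+\Pi$, where

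$$\mathcal D=\varepsilon^{-1}\partial_\theta+\varepsilon^{-2}\partial_\zeta,\qquad\Pi=\frac Pr-\frac{\varepsilon^2\lambda}{r^3}-i\varepsilon^3\mathcal X,\qquad\mathcal X=\partial_X-\frac{\partial_Xr}{r}\eta\,\partial_\eta.$$

The large terms $v^2/2$ and $KP$ cancel, and eq. (4) becomes exactly

$$\left[i\mathcal D+\frac{\lambda}{r^2}+i\varepsilon r\mathcal X+\frac i2\frac{dv}{dx}-\frac{\Pi^2}{2}+\frac{\partial_\eta^2}{2r^2}-V\right]\phi=0. \tag{A5}$$

On trigonometric polynomials in $(\theta,\zeta)$ with zero mean and fixed degree, $\mathcal D^{-1}=O(\varepsilon)$. Define $W=\mathcal D^{-1}V_0$. The terms with $m\ne1$ have amplitude $O(\varepsilon^{-1})$ and frequency of order $\varepsilon^{-2}$, so $W=W_1+O(\varepsilon)$. With $\phi=e^{-iW}u$, eq. (A5) reads

$$\mathcal L(\lambda)u\equiv\left[i\mathcal D-r^{-2}(H_W-\lambda)+\varepsilon B(\lambda)\right]u=0. \tag{A6}$$

Here $B$ is a differential operator in $P$, $\partial_\eta$ and $\partial_X$. Its coefficients are of the same type as $V_1$, possibly complex, and are polynomial in $\lambda$ and $\partial_X\lambda$.

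Solutions are sought that are $2\pi$-periodic in $\xi$, invariant under the shift by $\pi$, and trigonometric polynomials in $(\theta,\zeta)$ of a degree independent of $\varepsilon$. The notation $w=O(\varepsilon^n)$ will mean the following: after any product of $P,\partial_\eta,\partial_X,\partial_\kappa$ is applied and any weight $e^{a|\eta|}$ is included, the $L^2(d\xi\,d\eta)$ norm is at most a constant times $\varepsilon^n$, uniformly in the other variables.

The reduced resolvent of $\bar H$ at $\lambda_0$ preserves these bounds, by Agmon's argument [26]. Indeed, if $(\bar H-\lambda_0)w=F$ and $\tau=a\min(|\eta|,\eta_0)$, integration by parts gives

$$\mathrm{Re}\langle e^{2\tau}w,F\rangle\ge\left\langle e^\tau w,\left(G\cosh2\eta-g-\lambda_0-a^2/2\right)e^\tau w\right\rangle.$$

The bracket exceeds one outside a bounded interval. Letting $\eta_0\to\infty$ therefore yields $\|e^{a|\eta|}w\|\le C_a(\|e^{a|\eta|}F\|+\|w\|)$, and the spectral gap bounds $\|w\|$. Derivatives are bounded by differentiating the equation and using elliptic regularity. Uniformity follows from the periodicity in $Q$. The same argument gives $u_0=O(1)$.

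Now suppose that $u=u_0+O(\varepsilon)$, $\lambda=\lambda_0+O(\varepsilon)$ and $\mathcal L(\lambda)u=R=O(\varepsilon^n)$. Let $\bar R$ be the mean of $R$ over $(\theta,\zeta)$, which is $\pi$-periodic in $\xi$ by the shift symmetry. Let $\bar R^\perp$ be its part orthogonal to $u_0$. Define

$$\begin{aligned}\hat\lambda&=-r^2\langle u_0,\bar R\rangle,\qquad \bar w=r^2(\bar H-\lambda_0)^{-1}\bar R^\perp,\\ \tilde w&=(i\mathcal D)^{-1}\left[r^{-2}(H_W-\bar H)\bar w-(R-\bar R)\right].\end{aligned} \tag{A7}$$

The last bracket has zero mean, so $\tilde w=O(\varepsilon^{n+1})$. Substitution gives

$$\mathcal L(\lambda+\hat\lambda)(u+\bar w+\tilde w)=r^{-2}\left[\hat\lambda(u-u_0)+(\lambda+\hat\lambda-\lambda_0)\bar w\right]+O(\varepsilon^{n+1}).$$

For $n\ge1$ the right-hand side is $O(\varepsilon^{n+1})$. The iteration starts from $(u_0,\lambda_0)$ with $n=0$. There $\bar R=O(\varepsilon)$, so all three corrections are $O(\varepsilon)$ and the same conclusion holds. After $M$ steps,

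$$\mathcal L(\lambda)u=O(\varepsilon^M),\qquad u=u_0+O(\varepsilon),\qquad\lambda=\lambda_0+O(\varepsilon). \tag{A8}$$

The construction is local in $X$, so $u$ and $\lambda$ are independent of $X$ in each uniform section.

It remains to bound $\mathrm{Im}\,\sigma$. The probability current of $\Psi_{j\kappa}$ along $x$, integrated over $y$ and averaged over the angles, is $I=Kr^2e^{-2\mathrm{Im}\sigma}[1+O(\varepsilon)]$. Since the potential is real, the continuity equation and eq. (A8) give $|dI/dx|\le C\varepsilon^MI$. Therefore

$$e^{-\mathrm{Im}\,\sigma}=r^{-1}[1+O(\varepsilon)]\qquad\text{for }|x+L|\le\varepsilon^{1-M}, \tag{A9}$$

and $\mathrm{Im}\,\sigma'=O(\varepsilon^M)$ in the uniform sections.

In the input section $Q=\kappa$. In the output section $Q=\kappa-2N$, so that $\varphi_Q=e^{2iN\xi}\varphi_\kappa$. In both sections, $\Psi_{j\kappa}$ is thus a plane wave multiplied by $r^{-1}e^{-iW_1}[\varphi_\kappa\chi_j+O(\varepsilon)]$. The two wave numbers are

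$$K+q=K+\kappa-\frac{\mathrm{Re}\,\lambda_{\rm in}}{K},\qquad p_j=\rho K+\frac\kappa\rho-\frac{\mathrm{Re}\,\lambda_{\rm out}}{\rho^3K}. \tag{A10}$$

Eliminating $\kappa$ gives the stated form of $p_j(q)$.

**Switching and loading.** In a uniform section, let $w=O(\varepsilon^n)$ be periodic in $\xi$, and let $p(q)$ be real with $p'$ bounded below by a positive constant. Expanding $w$ in its rapidly convergent Fourier series and applying Plancherel's theorem to each term gives

$$\left\|\int F(q)\,e^{ip(q)x}\,w\,dq\right\|\le C\varepsilon^n\|F\|. \tag{A11}$$

It therefore suffices to treat one $q$ at a time, and the resulting bounds do not depend on the packet length.

For the moment, extend the uniform section to all $x$. Let $W=\int_0^tV_0\,dt'$ at fixed $\xi$. The $n$th derivative of $b$ is $O(\varepsilon^{-n})$, so repeated integration by parts again gives $W=W_1+O(\varepsilon)$. With $\psi=e^{i(vx-v^2t/2)}e^{iq\xi}e^{-iW}u$, eq. (4) becomes

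$$i\partial_tu=\left[r^{-2}H_W+O(\varepsilon)\right]u,\qquad Q=q. \tag{A12}$$

In stage 1, keep $u=\chi_j$ constant. The residual is $O(1)$ for a time $\varepsilon$, and the error is $O(\varepsilon)$.

In stage 2, first replace $H_W$ by $\bar H$. Because $G$ is constant, $\chi_j$ factors out exactly. For $q$ in a compact subset of $(-1,1)$, the remaining eigenvalue $a_0(q)$ is isolated for every $g\ge0$, including $g=0$. The iteration (A7) applies to this one-dimensional problem, with small parameter $1/T$, slow variable $t/T$ and no oscillating part. For any $n$, it gives a solution $\bar u$ with residual $O(T^{-n})$. Its corrections vanish at both ends, because the derivatives of $\beta$ do, and its norm is conserved up to $O(T^{1-n})$. Hence $\bar u$ evolves from $\chi_j$ into a phase factor times $\varphi_q\chi_j$. The $q$-derivatives of this phase are $O(T)$.

To restore the oscillating part, let $H^\sharp$ be the zero-mean $\theta$-antiderivative of $H_W-\bar H$. Then $u=(1-i\varepsilon r^{-2}H^\sharp)\bar u$ solves eq. (A12) with residual $O(\varepsilon+T^{-n})$. By eqs. (A1) and (A11), the error of stage 2 is

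$$O(\varepsilon T+T^{1-n})=O(K^{-\gamma})\qquad\text{for }T=\varepsilon^{2\gamma-1}\text{ and }n\text{ large}. \tag{A13}$$

Stages 4 and 5 are treated in the same way, with $r=\rho$ and quasimomentum $\rho(p_j-\rho K)=q+O(\varepsilon^2)$.

**Joining the stages.** For stage 3, superpose the $\Psi_{j\kappa}$ with the amplitudes delivered by stage 2, using eq. (A10) to relate $\kappa$ to $q$. Cut this superposition off smoothly between $|x|=Z$ and $2Z$, where $Z=8\rho_{\max}D$ and $D\gg L$.

Every approximate solution is now a finite sum of integrals $\int A\,e^{i\Omega}d\kappa$, with $|e^{i\Omega}|$ bounded by eq. (A9). The amplitude $A$ has compact support in $\kappa$. The $\kappa$-integrals of $|A|$ and $|\partial_\kappa A|$ are bounded by a power of $1/\varepsilon$ whose exponent is independent of $D$ and $M$. By eq. (A4), the phase satisfies

$$\partial_\kappa\Omega=D+\Theta(x)-Kt+O\!\left(L+\varepsilon^2(D+|x|)\right),\qquad\partial_\kappa^2\Omega=O(D+|x|). \tag{A14}$$

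In stages other than 3, $\Theta$ is here continued linearly from the relevant uniform section. It follows that $|\partial_\kappa\Omega|$ exceeds a fixed multiple of $D+|x|$ in three regions:

- $x\ge-L$, for $t\le t_1$;
- $x\le L$, for $t_2\le t\le t_f$;
- $|x|\ge Z$, for all $t\le t_f$.

In these regions, one integration by parts in $\kappa$ gains a factor $(D+|x|)^{-1}$, which is a factor $D^{-1/2}$ in norm.

This estimate covers the extension of the uniform sections to all $x$, and the parts of the wave packet lying outside them at $t_1$ and $t_2$. It also covers the cut-off, whose commutator with the Hamiltonian is of size $K/Z$ and acts for a time of at most $3D/K$. These errors total at most $C\varepsilon^{-s}D^{-1/2}$, for some $s\ge6$ independent of $D$ and $M$. Choose $D=\varepsilon^{-2s-2}$, which makes them $O(\varepsilon)$.

The residual (A8) and the imaginary part of $\sigma'$ in the uniform sections contribute at most $C\varepsilon^MD^{3/2}$. Choose $M$ so large that this too is $O(\varepsilon)$; eq. (A9) then holds throughout $|x|\le2Z$. Inside the uniform sections, consecutive solutions agree at $t_1$ and $t_2$ up to $O(\varepsilon)$, by eqs. (A8)–(A11).

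At $t_f$ one has $b=0$ and $\varphi=1$. The amplitude factor $1/\rho$ of eq. (A9) equals $(p_j'/\rho)^{1/2}$ up to $O(\varepsilon^2)$. Collecting the accumulated phases into $S_j$ gives eq. (11). Adding all the errors in eq. (A1), of which (A13) is the largest, gives eq. (10). ∎
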